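\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathcal{R}}
\newcommand\KR{\mathsf{K}_{\RR}}
\newcommand\Gw{\mathrm{G}^\omega\mathsf{ACT}^*}
\newcommand\Gi{\mathrm{G}^\infty\mathsf{ACT}^*}
\newcommand\under{\backslash}
\newcommand\To{\Rightarrow}
\newcommand\rL{\mathrm{L}}
\newcommand\rR{\mathrm{R}}
\newcommand\infr[3]{\dfrac{#2}{#3}\;{\scriptstyle #1}}

\title{A Short Proof of Soundness and Cut-Free Completeness\\
for Analytic Extensions of Infinitary Action Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

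\begin{abstract}
Fussner, Santschi, and Sierra Miranda proved that every class of $*$-continuous
action lattices defined by analytic quasiequations has two sound and complete
cut-free sequent calculi, one wellfounded and one non-wellfounded. We give a
short, self-contained proof of their theorem. Their corecursive translation
between the calculi is replaced by a single descent in the ordinal $\omega+1$.
This yields the direct soundness proof that they left open. Completeness is read
off from a quotient of an algebra of languages, with no preliminary
admissibility or inversion lemmas.
\end{abstract}

\section{Introduction}

Action lattices, which originate with Pratt \cite{Pratt} and Kozen \cite{Kozen},
combine the iteration of Kleene algebra with the meets and residuals of
substructural logic. When iteration is $*$-continuous, their equational theory
has two well-known cut-free presentations. Palka's calculus \cite{Palka} has
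wellfounded proofs and a rule with infinitely many premises. The calculus of Das
and Pous \cite{DP} has finitary rules, but its proofs may have infinite
branches, subject to a progress condition.

Fussner, Santschi, and Sierra Miranda \cite[Theorem~4.11]{FSS} showed that both
calculi, extended by any set of analytic structural rules, are sound and complete
for the corresponding class of $*$-continuous action lattices. Most of their work
goes into soundness of the non-wellfounded calculus. Adapting methods of
\cite{DDS}, they project non-wellfounded proofs by one corecursion, show that
projection preserves progress, translate into the other calculus by a second
corecursion, and show that the result is wellfounded. They ask whether this
translation can be avoided, and we know of no later proof that avoids it. Here
we reprove their theorem in full without it; see Theorem~\ref{thm:main}. The six
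lemmas and two corollaries of \cite[Section~3.3]{FSS} are replaced by
Lemma~\ref{lem:descent}, whose proof follows one branch of the given proof and
builds no new proof tree.

The ingredients have clear precedents. Following a branch of false sequents
along which approximants decrease is the standard way to prove soundness in
fixed point logics; see \cite{NW,BS}. Replacing a starred formula by finitely
many copies of its body goes back to \cite{Palka,DP}. Our annotations are
variants of the $*$-assignments of \cite{FSS}, where their compatibility with
linear rules is also observed. What shortens the proof is that we choose the
number of copies only when a star is unfolded, only along one branch, and
relative to an arbitrary set of sequents closed under the rules. Our completeness
argument is a streamlining of a known method, due to Okada \cite{Okada} and
developed for residuated frames and analytic rules in \cite{GJ,CGT}; see
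\cite{SGS} for a recent use with fixed points. The model is isomorphic to the one
in \cite{FSS}, but we present it as a quotient, in the manner of Pol\'ak's
syntactic semiring \cite{Polak}; compare also the syntactic concept lattices in
\cite{Kuz}. The algebraic laws are then inherited from languages, and the
admissibility results of \cite[Lemma~3.6]{FSS} are not needed. None of our proofs
relies on a cited result.

Section~\ref{sec:prelim} fixes the algebraic notions. Section~\ref{sec:calculi}
defines the calculi and proves them equivalent, and Section~\ref{sec:complete}
relates them to their semantics.

\section{Preliminaries}\label{sec:prelim}

\subsection{Action lattices}

An \emph{action lattice} is an algebra
$\mathbf{A}=(A,\wedge,\vee,\cdot,\under,/,{}^*,0,1)$ in which $(A,\wedge,\vee)$
is a lattice with least element $0$, $(A,\cdot,1)$ is a monoid, and for all
$a,b,c\in A$,
\begin{gather*}
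ab\le c \iff b\le a\under c \iff a\le c/b,\\
1\vee aa^*\le a^*,\qquad ab\le b\implies a^*b\le b,\qquad
ba\le b\implies ba^*\le b.
\end{gather*}
It is \emph{$*$-continuous} if $a^*=\bigvee_{n\in\NN}a^n$ for every $a\in A$. The
operations $\wedge,\vee,\cdot,{}^*$ are monotone, while $a\under b$ and $b/a$ are
monotone in $b$ and antitone in $a$.

\subsection{Sequents}

\emph{Formulas} are the terms of this signature over a countably infinite set of
variables. A formula is \emph{starred} if it has the form $\alpha^*$. Capital
Greek letters denote finite sequences of formulas, $\epsilon$ is the empty
sequence, and $\alpha^{(n)}$ is the sequence of $n$ copies of $\alpha$. A
\emph{sequent} is an expression $\Gamma\To\beta$, and $\Gamma$ is its
\emph{antecedent}.

A \emph{valuation} in $\mathbf{A}$ is a homomorphism $v$ from the algebra of
formulas to $\mathbf{A}$. We put
$v(\alpha_1,\dots,\alpha_n)=v(\alpha_1)\cdots v(\alpha_n)$ and $v(\epsilon)=1$.
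The sequent $\Gamma\To\beta$ is \emph{true under $v$} if $v(\Gamma)\le v(\beta)$.
It is \emph{valid} in a class of action lattices if it is true under every
valuation in every member of the class.

\section{The two calculi and their equivalence}\label{sec:calculi}

We recall the calculi of \cite{FSS}, and then show that in each of them the
provable sequents form the least set with a certain closure property.

\subsection{Rules}

The logical rules are listed in Figure~\ref{fig:rules}. There $p$ ranges over
variables, $\Gamma,\Delta,\Sigma$ are sequence metavariables, and lowercase Greek
letters are formula metavariables. In each rule except id, the formula whose
connective is introduced in the conclusion is \emph{principal}, and its displayed
components in the premises are \emph{auxiliary}. In particular, ${*}\rL$ has no
auxiliary formula in its left premise and has two, $\alpha$ and $\alpha^*$, in
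its right premise.

\begin{figure}[t]
\begin{gather*}
\infr{\mathrm{id}}{}{p\To p}\qquad
\infr{0\rL}{}{\Gamma,0,\Delta\To\beta}\qquad
\infr{1\rL}{\Gamma,\Delta\To\beta}{\Gamma,1,\Delta\To\beta}\qquad
\infr{1\rR}{}{\To 1}\\[1.5ex]
\infr{{\wedge}\rL_i}{\Gamma,\alpha_i,\Delta\To\beta}
  {\Gamma,\alpha_0\wedge\alpha_1,\Delta\To\beta}\qquad
\infr{{\wedge}\rR}{\Gamma\To\beta_0\quad\Gamma\To\beta_1}
  {\Gamma\To\beta_0\wedge\beta_1}\\[1.5ex]
\infr{{\vee}\rL}{\Gamma,\alpha_0,\Delta\To\beta\quad\Gamma,\alpha_1,\Delta\To\beta}
  {\Gamma,\alpha_0\vee\alpha_1,\Delta\To\beta}\qquad
\infr{{\vee}\rR_i}{\Gamma\To\beta_i}{\Gamma\To\beta_0\vee\beta_1}\\[1.5ex]
\infr{{\cdot}\rL}{\Gamma,\alpha_0,\alpha_1,\Delta\To\beta}
  {\Gamma,\alpha_0\cdot\alpha_1,\Delta\To\beta}\qquad
\infr{{\cdot}\rR}{\Gamma\To\beta_0\quad\Delta\To\beta_1}
  {\Gamma,\Delta\To\beta_0\cdot\beta_1}\\[1.5ex]
\infr{\under\rL}{\Sigma\To\alpha_0\quad\Gamma,\alpha_1,\Delta\To\beta}
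  {\Gamma,\Sigma,\alpha_0\under\alpha_1,\Delta\To\beta}\qquad
\infr{\under\rR}{\beta_0,\Gamma\To\beta_1}{\Gamma\To\beta_0\under\beta_1}\\[1.5ex]
\infr{/\rL}{\Sigma\To\alpha_0\quad\Gamma,\alpha_1,\Delta\To\beta}
  {\Gamma,\alpha_1/\alpha_0,\Sigma,\Delta\To\beta}\qquad
\infr{/\rR}{\Gamma,\beta_0\To\beta_1}{\Gamma\To\beta_1/\beta_0}\\[1.5ex]
\infr{{*}\rR_0}{}{\To\beta^*}\qquad
\infr{{*}\rR_1}{\Gamma\To\beta\quad\Delta\To\beta^*}{\Gamma,\Delta\To\beta^*}\\[1.5ex]
\infr{{*}\rL_\omega}{(\Gamma,\alpha^{(n)},\Delta\To\beta)_{n\in\NN}}
  {\Gamma,\alpha^*,\Delta\To\beta}\qquad
\infr{{*}\rL}{\Gamma,\Delta\To\beta\quad\Gamma,\alpha,\alpha^*,\Delta\To\beta}
  {\Gamma,\alpha^*,\Delta\To\beta}
\end{gather*}
\caption{Logical rules}\label{fig:rules}
\end{figure}

\begin{definition}
A \emph{structural rule} is a rule scheme with finitely many premises whose
sequents are made of metavariables alone. It has no principal or auxiliary
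formulas. It is \emph{linear} if the antecedent of its conclusion is a list of
distinct sequence metavariables. An \emph{analytic rule} is a linear rule of the
form
\[
\infr{R}{\Gamma,u_1(\Pi_1,\dots,\Pi_m),\Delta\To\beta\quad\cdots\quad
\Gamma,u_k(\Pi_1,\dots,\Pi_m),\Delta\To\beta}
{\Gamma,\Pi_1,\dots,\Pi_m,\Delta\To\beta}
\]
where $k,m\ge0$ and each $u_i(x_1,\dots,x_m)$ is a possibly empty product of
variables from $x_1,\dots,x_m$, with repetitions allowed. On sequences, products
are read as concatenation. The \emph{analytic quasiequation} $q_a(R)$ is
\[
u_1\le y\ \mathbin{\&}\ \cdots\ \mathbin{\&}\ u_k\le y\implies x_1\cdots x_m\le y.
\]
For a set $\RR$ of analytic rules, $\KR$ is the class of $*$-continuous action
lattices that satisfy $Q_a(\RR)=\{q_a(R)\mid R\in\RR\}$.
\end{definition}

An example of a linear rule that is not analytic is
\[
\infr{\mathrm{Cut}}{\Sigma\To\alpha\quad\Gamma,\alpha,\Delta\To\beta}
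{\Gamma,\Sigma,\Delta\To\beta}.
\]

\subsection{Preproofs and proofs}

An \emph{inference} is a rule together with an instantiation of its
metavariables. A \emph{preproof} is a possibly infinite tree of inferences in
which the premises at each node are the conclusions at its children. Thus the
inferences at the leaves have no premises.

Consider a formula occurrence in the antecedent of the conclusion of a logical or
linear inference. If it is principal, its \emph{immediate ancestors} are the
auxiliary occurrences. If it lies in the value of a sequence metavariable, they
are the occurrences at the same position in the copies of that metavariable in
the premises.

Let $S_0,S_1,\dots$ be the sequents along an infinite branch of a preproof. A
\emph{$*$-thread} on this branch is a sequence $(t_i)_{i\ge i_0}$, for some
$i_0\in\NN$, of occurrences of one fixed starred formula, such that $t_i$ is in
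the antecedent of $S_i$ and $t_{i+1}$ is an immediate ancestor of $t_i$. It is
\emph{progressing} if $t_i$ is principal for infinitely many $i$.

\begin{definition}
Let $\RR$ be a set of linear rules.
\begin{enumerate}
\item The calculus $\Gw+\RR$ has the rules in $\RR$ and all logical rules except
${*}\rL$. Its proofs are the preproofs with no infinite branch.
\item The calculus $\Gi+\RR$ has the rules in $\RR$ and all logical rules except
${*}\rL_\omega$. Its proofs are the preproofs in which every infinite branch
carries a progressing $*$-thread.\footnote{In \cite{FSS} a progressing thread is
a thread with a suffix of this kind, so the branch condition is the same.}
\end{enumerate}
A set of sequents is \emph{$\RR$-closed} if it contains the conclusion of every
inference of $\Gw+\RR$ all of whose premises it contains.
\end{definition}

By induction on wellfounded proofs, the sequents provable in $\Gw+\RR$ form the
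least $\RR$-closed set. The next lemma is the usual simulation of
${*}\rL_\omega$ by ${*}\rL$; compare \cite[Lemma~3.9]{FSS}.

\begin{lemma}\label{lem:comb}
For any set $\RR$ of linear rules, the set of sequents provable in $\Gi+\RR$ is
$\RR$-closed.
\end{lemma}

\begin{proof}
Joining proofs by a rule common to both calculi gives a proof, since every
infinite branch enters one of the given proofs. For ${*}\rL_\omega$, suppose that
$\pi_n$ proves $\Gamma,\alpha^{(n)},\Delta\To\beta$ for each $n\in\NN$, and let
$S_n$ be $\Gamma,\alpha^{(n)},\alpha^*,\Delta\To\beta$. Then $S_n$ follows by
${*}\rL$ from the conclusion of $\pi_n$ and $S_{n+1}$. Stacking these inferences
gives a preproof of $S_0$. An infinite branch either enters some $\pi_n$ or is
$S_0,S_1,\dots$, and on the latter the displayed occurrences of $\alpha^*$ form a
progressing $*$-thread.
\end{proof}

\subsection{Descent along a branch}

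An \emph{annotation} $f$ of a sequent $S$ gives a \emph{label} in
$\NN\cup\{\omega\}$ to each member of the antecedent that is starred. Different
occurrences of a formula may get different labels, and proper subformulas get
none. The \emph{expansion} $S^f$ is the sequent obtained by replacing each
occurrence of a formula $\alpha^*$ labelled $\lambda$ with $\alpha^{(\lambda)}$,
where we put $\alpha^{(\omega)}:=\alpha^*$. For example, the labels $2,\omega,0$
expand $(p^*)^*,q^*,q^*\To\beta$ to $p^*,p^*,q^*\To\beta$.

\begin{lemma}\label{lem:descent}
For any set $\RR$ of linear rules, every $\RR$-closed set $T$ contains all
sequents provable in $\Gi+\RR$.
\end{lemma}

\begin{proof}
Call an annotation $f$ of $S$ \emph{bad} if $S^f\notin T$. Given an inference of
$\Gi+\RR$ and a bad annotation $f$ of its conclusion $S$, we choose a premise and
a bad annotation of it. In both cases below, labels inside the value of a
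sequence metavariable are copied unchanged to the immediate ancestors.

Case 1: the rule is not ${*}\rL$. The antecedent of $S$ then consists of the
values of distinct sequence metavariables and at most one further formula, which
is not starred. Replace each of these values by its expansion under $f$, and keep
the values of all other metavariables. The result is an inference by the same
rule, which belongs to $\Gw+\RR$, and its conclusion is $S^f\notin T$. Hence it
has a premise outside $T$. Choose the corresponding premise of the original
inference, and use the label $\omega$ wherever no label is copied. Its expansion
is the sequent just found outside $T$.

Case 2: the rule is ${*}\rL$. Let $S$ be $\Gamma,\alpha^*,\Delta\To\beta$, where
the principal formula $\alpha^*$ has label $\lambda$, so that $S^f$ has the form
$\Gamma',\alpha^{(\lambda)},\Delta'\To\beta$. There is a natural number
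$n\le\lambda$ such that
\begin{equation}\label{eq:bad}
(\Gamma',\alpha^{(n)},\Delta'\To\beta)\notin T.
\end{equation}
Indeed, if $\lambda$ is finite take $n=\lambda$, and otherwise use that $T$ is
closed under ${*}\rL_\omega$. If $n=0$, choose the left premise
$\Gamma,\Delta\To\beta$. If $n>0$, choose the right premise
$\Gamma,\alpha,\alpha^*,\Delta\To\beta$, give the auxiliary $\alpha^*$ the label
$n-1<\lambda$, and give the auxiliary $\alpha$ the label $\omega$ if it is
starred. Either way, the expansion is the sequent in \eqref{eq:bad}.

Now suppose that a proof in $\Gi+\RR$ has its conclusion outside $T$. The
annotation of that conclusion with all labels $\omega$ is bad. Starting from it
and repeating the choice above, we obtain an infinite branch of annotated
sequents. This branch carries a progressing $*$-thread $(t_i)_{i\ge i_0}$, say of
occurrences of $\alpha^*$. Let $\lambda_i$ be the label of $t_i$. If $t_i$ is not
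principal, then its label is copied, so $\lambda_{i+1}=\lambda_i$. If $t_i$ is
principal, then the rule is ${*}\rL$ and $t_{i+1}$ is auxiliary. As
$\alpha\ne\alpha^*$, it is the auxiliary $\alpha^*$ of the right premise, so
$\lambda_{i+1}<\lambda_i$. Thus $(\lambda_i)_{i\ge i_0}$ is a non-increasing
sequence of ordinals that decreases infinitely often, which is impossible.
\end{proof}

Labels are compared only along one thread, and no measure of the whole sequent is
required to decrease. This is why rules that duplicate starred formulas, such as
contraction, need no special treatment. Lemmas~\ref{lem:comb}
and~\ref{lem:descent} say that the sequents provable in $\Gi+\RR$ also form the
least $\RR$-closed set, so we recover \cite[Theorem~3.22]{FSS}.

\begin{theorem}\label{thm:equiv}
For any set $\RR$ of linear rules, $\Gw+\RR$ and $\Gi+\RR$ prove the same
sequents.
\end{theorem}

\section{Soundness and cut-free completeness}\label{sec:complete}

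Throughout this section, $\RR$ is a set of analytic rules.

\subsection{Soundness}

\begin{lemma}\label{lem:true}
For any valuation $v$ in a member of $\KR$, the set of sequents true under $v$ is
$\RR$-closed and is closed under $\mathrm{Cut}$.
\end{lemma}

\begin{proof}
Closure under id and the right rules follows from the lattice laws, monotonicity
of the product, residuation, and $1\vee aa^*\le a^*$. For the other rules, put
$c=(v(\Gamma)\under v(\beta))/v(\Delta)$. By residuation, a sequent
$\Gamma,\Pi,\Delta\To\beta$ is true under $v$ exactly when $v(\Pi)\le c$. Closure
under $0\rL$, $1\rL$, ${\wedge}\rL_i$, ${\vee}\rL$, ${\cdot}\rL$, and Cut is now
immediate. For $\under\rL$ and $/\rL$, use that $s\le a$ implies
$s(a\under b)\le b$ and $(b/a)s\le b$. For ${*}\rL_\omega$, use $*$-continuity.
For $R\in\RR$, use $q_a(R)$ with $x_j=v(\Pi_j)$ and $y=c$.
\end{proof}

Applying Lemma~\ref{lem:descent} to this set shows that $\Gi+\RR$ is sound for
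$\KR$. No wellfounded proof is constructed or used along the way, which answers
the question raised in \cite[Sections~3 and~5]{FSS}.

\subsection{A quotient of the algebra of languages}

Write $\vdash$ for provability in $\Gw+\RR$. A \emph{language} is a set of finite
sequences of formulas, and $XY$ denotes the elementwise concatenation of
languages $X$ and $Y$. A \emph{test} is a triple $(\Gamma,\Delta,\beta)$, and $X$
\emph{passes} it if ${}\vdash\Gamma,\Pi,\Delta\To\beta$ for all $\Pi\in X$.
Define
\[
X\preceq Y\quad\text{iff}\quad X\text{ passes every test that }Y\text{ passes.}
\]
This is a preorder that contains inclusion, and it satisfies
\begin{gather}
\textstyle\bigcup_{i\in I}X_i\preceq Y\iff X_i\preceq Y\text{ for all }i\in I,
\label{eq:union}\\
X\preceq Y\implies UXV\preceq UYV.\label{eq:product}
\end{gather}
For \eqref{eq:union}, note that a union passes a test exactly when each $X_i$
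does. For \eqref{eq:product}, note that $UXV$ passes $(\Gamma,\Delta,\beta)$
exactly when $X$ passes $((\Gamma,\Sigma),(\Sigma',\Delta),\beta)$ for all
$\Sigma\in U$ and $\Sigma'\in V$, and likewise for $Y$. Let $A_\RR$ be the poset
obtained by identifying $X$ and $Y$ when $X\preceq Y\preceq X$, and write $[X]$
for the class of $X$.

\begin{lemma}\label{lem:model}
The poset $A_\RR$ underlies an action lattice $\mathbf{A}_\RR\in\KR$ in which
\[
\textstyle\bigvee_i[X_i]=[\bigcup_iX_i],\quad [X][Y]=[XY],\quad
[X]^*=[\bigcup_{n\in\NN}X^n],\quad 0=[\varnothing],\quad 1=[\{\epsilon\}].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:union}, all joins exist and are as stated, so $A_\RR$ is a complete
lattice with least element $[\varnothing]$. By \eqref{eq:product}, the product is
well defined. It inherits from languages the monoid laws and distributivity over
arbitrary joins on both sides. Hence it has the residuals
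$a\under b=\bigvee\{c\mid ac\le b\}$ and $b/a=\bigvee\{c\mid ca\le b\}$. Put
$a^*=\bigvee_na^n$. Distributivity gives $1\vee aa^*=a^*$. If $ab\le b$, then
$a^nb\le b$ for all $n$, so $a^*b\le b$, and the remaining axiom is symmetric.
Thus $\mathbf{A}_\RR$ is a $*$-continuous action lattice.

To verify $q_a(R)$ for $R\in\RR$, suppose that $u_i(X_1,\dots,X_m)\preceq Y$ for
$1\le i\le k$ and that $Y$ passes $(\Gamma,\Delta,\beta)$. Take any
$\Pi_1\in X_1,\dots,\Pi_m\in X_m$. Since
$u_i(\Pi_1,\dots,\Pi_m)\in u_i(X_1,\dots,X_m)$, each premise
$\Gamma,u_i(\Pi_1,\dots,\Pi_m),\Delta\To\beta$ of $R$ is provable. Hence so is
$\Gamma,\Pi_1,\dots,\Pi_m,\Delta\To\beta$. This shows that
$X_1\cdots X_m\preceq Y$.
\end{proof}

\subsection{Cut-free completeness}

For each formula $\alpha$, put
\[
P_\alpha=\{\Pi\mid{}\vdash\Pi\To\alpha\},\qquad
\ell(\alpha)=[\{\alpha\}],\qquad r(\alpha)=[P_\alpha].
\]
The language $P_\alpha$ is the largest one that passes
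$(\epsilon,\epsilon,\alpha)$. Therefore
\begin{equation}\label{eq:reflect}
[X]\le r(\alpha)\iff X\subseteq P_\alpha.
\end{equation}

\begin{lemma}[cf.\ \cite{Okada}]\label{lem:sandwich}
Let $v$ be the valuation in $\mathbf{A}_\RR$ with $v(p)=\ell(p)$ for each
variable $p$. Then $\ell(\alpha)\le v(\alpha)\le r(\alpha)$ for every formula
$\alpha$.
\end{lemma}

\begin{proof}
We first check the following inequalities for all formulas $\alpha,\beta$:
\begin{align*}
\ell(0)&\le0, & 0&\le r(0),\\
\ell(1)&\le1, & 1&\le r(1),\\
\ell(\alpha\vee\beta)&\le\ell(\alpha)\vee\ell(\beta), &
  r(\alpha)\vee r(\beta)&\le r(\alpha\vee\beta),\\
\ell(\alpha\cdot\beta)&\le\ell(\alpha)\,\ell(\beta), &
  r(\alpha)\,r(\beta)&\le r(\alpha\cdot\beta),\\
\ell(\alpha^*)&\le\ell(\alpha)^*, & r(\alpha)^*&\le r(\alpha^*),\\
\ell(\alpha\wedge\beta)&\le\ell(\alpha)\wedge\ell(\beta), &
  r(\alpha)\wedge r(\beta)&\le r(\alpha\wedge\beta),\\
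\ell(\alpha\under\beta)&\le r(\alpha)\under\ell(\beta), &
  \ell(\alpha)\under r(\beta)&\le r(\alpha\under\beta),\\
\ell(\beta/\alpha)&\le\ell(\beta)/r(\alpha), &
  r(\beta)/\ell(\alpha)&\le r(\beta/\alpha).
\end{align*}
By Lemma~\ref{lem:model} and residuation, the left column says that
\begin{gather*}
\{0\}\preceq\varnothing,\qquad \{1\}\preceq\{\epsilon\},\qquad
\{\alpha\vee\beta\}\preceq\{\alpha\}\cup\{\beta\},\qquad
\{\alpha\cdot\beta\}\preceq\{\alpha\}\{\beta\},\\
\{\alpha^*\}\preceq\{\alpha^{(n)}\mid n\in\NN\},\qquad
\{\alpha\wedge\beta\}\preceq\{\alpha\},\qquad
\{\alpha\wedge\beta\}\preceq\{\beta\},\\
P_\alpha\{\alpha\under\beta\}\preceq\{\beta\},\qquad
\{\beta/\alpha\}P_\alpha\preceq\{\beta\}.
\end{gather*}
Each of these states that $\vdash$ is closed under the corresponding left rule.

The first five entries of the right column follow from the inclusions
\[
\varnothing\subseteq P_0,\quad \{\epsilon\}\subseteq P_1,\quad
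P_\alpha\cup P_\beta\subseteq P_{\alpha\vee\beta},\quad
P_\alpha P_\beta\subseteq P_{\alpha\cdot\beta},\quad
(P_\alpha)^n\subseteq P_{\alpha^*}.
\]
The first inclusion is trivial and the others are given by the right rules, the
last by ${*}\rR_0$ and $n$ uses of ${*}\rR_1$. For the meet, write
$r(\alpha)\wedge r(\beta)=[X]$. Then
$X\subseteq P_\alpha\cap P_\beta\subseteq P_{\alpha\wedge\beta}$ by
\eqref{eq:reflect} and ${\wedge}\rR$. For $\under$, write
$\ell(\alpha)\under r(\beta)=[X]$. Then $[\{\alpha\}X]\le r(\beta)$, so
$\{\alpha\}X\subseteq P_\beta$ by \eqref{eq:reflect}, and
$X\subseteq P_{\alpha\under\beta}$ by $\under\rR$. The entry for $/$ is
symmetric.

The lemma now follows by induction on formulas. For a variable, id gives
$\ell(p)\le r(p)$. For a constant or a compound formula, combine the two
inequalities in its row with the induction hypothesis and the monotonicity
properties of the operation. For instance,
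\begin{gather*}
\ell(\alpha^*)\le\ell(\alpha)^*\le v(\alpha)^*\le r(\alpha)^*\le r(\alpha^*),\\
\ell(\alpha\under\beta)\le r(\alpha)\under\ell(\beta)\le v(\alpha)\under v(\beta)
\le\ell(\alpha)\under r(\beta)\le r(\alpha\under\beta).
\end{gather*}
The connectives $\vee,\cdot,\wedge$ follow the first pattern, and $/$ follows the
second.
\end{proof}

We can now prove \cite[Theorem~4.11]{FSS}.

\begin{theorem}\label{thm:main}
For any set $\RR$ of analytic rules and any sequent $S$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $S$ is valid in the class $\KR$ of $*$-continuous action lattices
satisfying $Q_a(\RR)$.
\item[(ii)] $S$ is provable in $\Gw+\RR$.
\item[(iii)] $S$ is provable in $\Gi+\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $S$ be $\Gamma\To\beta$ with
$\Gamma=\alpha_1,\dots,\alpha_n$ and $n\ge0$. By Lemma~\ref{lem:model}, $S$ is
true under the valuation $v$ of Lemma~\ref{lem:sandwich}. Hence
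\[
[\{\Gamma\}]=\ell(\alpha_1)\cdots\ell(\alpha_n)\le v(\Gamma)\le v(\beta)\le r(\beta),
\]
and \eqref{eq:reflect} gives $\Gamma\in P_\beta$, which is (ii). Next, (ii)
implies (iii) by Lemma~\ref{lem:comb}. Finally, (iii) implies (i) by
Lemmas~\ref{lem:descent} and~\ref{lem:true}.
\end{proof}

\begin{corollary}
For any set $\RR$ of analytic rules, adding $\mathrm{Cut}$ to $\Gw+\RR$ or to
$\Gi+\RR$ yields no new provable sequents.
\end{corollary}

\begin{proof}
Cut is linear, so a sequent provable in either extended calculus lies in every
$(\RR\cup\{\mathrm{Cut}\})$-closed set. By Lemma~\ref{lem:true} it is valid in
$\KR$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}

The main theorem of \cite{FSS} rests on two short arguments: a descent along one
branch of a non-wellfounded proof, and an induction on formulas in a quotient of
the algebra of languages. The first needs only that the structural rules are
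linear. Applied to the sequents true under a valuation, it gives soundness.
Applied to the sequents with wellfounded proofs, it gives the equivalence of the
two calculi.

Our argument concerns provability and proceeds by contradiction. It does not
describe an explicit map from non-wellfounded proofs to wellfounded ones. The
translation of \cite{FSS} therefore remains useful where such a map is wanted,
although soundness, completeness, and the admissibility of Cut do not depend on
it.

\end{document}
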